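\documentclass[11pt, oneside]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sone}{\mathrm{S}^1_2}
\newcommand{\Stwo}{\mathrm{S}_2}
\newcommand{\IDO}{\mathrm{I}\Delta_0+\Omega_1}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\con}{\mathrm{Con}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\NQ}{\mathrm{NQ}}
\newcommand{\ES}{\exists\Sigma^b_1}
\newcommand{\Gn}[1]{\ulcorner #1\urcorner}

\begin{document}

\title{The Friedman--Goldfarb--Harrington theorem\\ in bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Provably in elementary arithmetic, every $\Sigma_1$-sentence implies its own provability and is equivalent, modulo consistency, to a provability statement. The second fact is the Friedman--Goldfarb--Harrington (FGH) theorem. We show that both facts fail in $\Sone$ and in $\IDO$, unless the analogue of $\mathrm{NEXP}=\mathrm{coNEXP}$ holds at some constructible time bound. If keyless collision resistant hash functions exist, the FGH theorem fails in $\Sone$ even for $\ES$-sentences. An unconditional refutation would show that $\Sone$ does not prove $\mathrm{NP}=\mathrm{coNP}$. We also characterize, without assumptions, the sentences that are equivalent to provability statements in these theories.
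\end{abstract}

\section{Introduction}

G\"odel's arithmetization turns the assertion that $\varphi$ is provable in a theory $T$ into a $\Sigma_1$-sentence $\Box\varphi$. Friedman, Goldfarb and Harrington discovered that, modulo the consistency of $T$, all $\Sigma_1$-sentences arise in this way. That is, for each $\Sigma_1$-sentence $\sigma$ there is a sentence $\varphi$ such that elementary arithmetic $\EA$ proves
\[
\Box\varphi\ \leftrightarrow\ \sigma\vee\Box\bot .
\]

Read dually, this \emph{FGH theorem} inverts the consistency operator: each $\Pi_1$-sentence that implies $\con(T)$ is equivalent to the consistency of a finite extension of $T$. Its history and its verification in $\EA$ can be found in \cite{Vis}, and generalizations in \cite{Joo,Kur}.

The proof applies provable $\Sigma_1$-completeness, $\sigma\to\Box\sigma$, to a comparison of witnesses, and this step uses exponentiation. Do the FGH theorem and $\Sigma_1$-completeness for sentences survive in the bounded arithmetics $\Sone$ and $\IDO$? These questions accompany the open problem of extending Solovay's completeness theorem \cite{Sol76} to such theories, where the same obstacle appears (see \cite{BeV} and the problem survey \cite{BV}). In 2007 Heck asked which theories prove their own $\Sigma_1$-completeness, singling out the version for individual sentences. Solovay replied that the case of $\IDO$ seemed difficult \cite{Sol07}.

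The closest earlier result concerns formulas with free variables. Strengthening a theorem of Buss \cite{Buss}, Verbrugge and Visser \cite{VV} showed that if $\mathrm{NP}\neq\mathrm{coNP}$, then $\IDO$ does not prove completeness for witness comparisons \emph{uniformly in the two formulas compared}. The free variables serve there as the input of an algorithm. A single sentence offers no input. If $\sigma$ is true, then $\sigma\to\Box\sigma$ is provable outright, and if $\sigma$ is false, it has no witness on which to run an algorithm. Sentences are also known to behave in special ways: there are models without exponentiation in which the truth of $\Sigma_1$-sentences reduces to the truth of sentences with matrices of fixed complexity \cite{AKZ,AKP}.

In this paper we answer both questions in the negative, under complexity assumptions. Let $\NQ(t)$ be the class of sets accepted nondeterministically in time $2^{(\log t)^{O(1)}}$, so that $\NQ(2^m)=\mathrm{NEXP}$. We prove that if either principle holds in $\Sone$ or in $\IDO$, then $\NQ(t)$ is closed under complement for some time-constructible $t$. The conclusion persists when any recursively enumerable set of true $\Pi_1$-sentences is added to the theory, for instance a stage of a Turing progression of consistency statements.

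One might hope to save the FGH theorem by restricting it to $\ES$-sentences, for which completeness is provable. We show that in $\Sone$ this version fails too, if keyless collision resistant hash functions exist. Removing the assumptions from these results would show that $\Sone$ does not prove $\mathrm{NP}=\mathrm{coNP}$, which is open. We do not determine the provability logic of $\Sone$ or of $\IDO$.\\

Section \ref{prelim} fixes the theories and lists the known facts that we use. In Section \ref{range} we show, unconditionally, that every $\Sigma_1$-sentence implies a strongest provability statement. This gives an exact criterion for an instance of the FGH theorem to hold.

Section \ref{clocks} introduces our substitute for a free variable. It is a machine that finds proofs about its own running time, and then runs for so long that the bounds extracted from these proofs become informative.

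In Section \ref{sigma} we use this machine to refute the reduction property for $\ES$-sentences, and with it both principles. Section \ref{search} deals with the restricted FGH theorem and with disjunctions of provability statements. In Section \ref{misc} we discuss the limits of our results.

\section{Provability in bounded arithmetic}\label{prelim}

We work in Buss's language of bounded arithmetic and refer to \cite{Buss,HP} for background. As usual, we identify $\IDO$ with its definitional extension $\Stwo$, and $\EA$ with $\Stwo$ plus the totality of exponentiation.

\subsection{Arithmetical preliminaries}

We write $|x|$ for the binary length of $x$ and identify the string $1^n$ with the number $2^n-1$. Numerals are dyadic and syntax is coded efficiently. Polynomial time predicates are given by their $\Delta^b_1$-definitions in $\Sone$.

\begin{definition}[Bounded theories]
A theory is \emph{bounded} if it is axiomatized over $\Sone$ by a recursively enumerable set of $\Pi_1$-sentences, that is, universal closures of bounded formulas. A theory is \emph{sound} if its axioms are true.
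\end{definition}

Both $\Sone$ and $\Stwo$ are sound bounded theories.

\begin{proposition}[Parikh \cite{Par}, Buss \cite{Buss}]\label{witnessing}\
\begin{enumerate}
\item If a bounded theory proves $\forall x\exists y\,\theta(x,y)$ with $\theta$ bounded, then it proves $\forall x\,\exists y{\leq}s(x)\,\theta(x,y)$ for some term $s$.
\item From an $\Sone$-proof of $\forall x\exists y\,\theta(x,y)$ with $\theta\in\Sigma^b_1$ one can compute an algorithm that finds such a $y$ from $x$, together with a polynomial bound on its running time.
\end{enumerate}
\end{proposition}

We shall also use a nondeterministic machine that evaluates $\Sigma^b_1$-formulas. On input $(\theta,v)$ it accepts iff $\theta(v)$ is true, and it runs in time $\max(2,|v|)^{k}$, where $k$ is computable from $\theta$. We call $k$ the \emph{evaluation exponent} of $\theta$.

\begin{definition}[$\Sigma_1$-sentences]
A \emph{$\Sigma_1$-sentence} has the form $\sigma=\exists x\,\theta(x)$ with $\theta$ bounded. It is an \emph{$\ES$-sentence} if $\theta\in\Sigma^b_1$. We put
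\[
\sigma[z]\ :=\ \exists x{\leq}z\ \theta(x).
\]
By $\mu(\sigma)$ we denote the least $n\geq2$ such that $\theta(x)$ is true for some $x$ with $|x|\leq n$. If $\sigma$ is false, $\mu(\sigma):=\infty$.
\end{definition}

We read a block $\exists x\exists y$ as $\exists v\,\exists x{\leq}v\,\exists y{\leq}v$, and $\sigma\wedge\tau$ as $\exists v\,(\sigma[v]\wedge\tau[v])$. The disjunction of $\exists x\,\theta$ and $\exists x\,\eta$ is read as $\exists x\,(\theta\vee\eta)$. Thus both classes are closed under $\wedge$ and $\vee$, and $\mu(\sigma\vee\tau)=\min(\mu(\sigma),\mu(\tau))$.

\begin{lemma}\label{exponent}
Let $U$ be a sound bounded theory. Given $\Sigma_1$-sentences $\sigma,\tau$ such that $U\vdash\sigma\to\tau$, one can compute $k\geq1$ such that $\mu(\tau)\leq\mu(\sigma)^k$.
\end{lemma}

\begin{proof}
By Parikh's theorem, $U\vdash\forall z\,(\sigma[z]\to\tau[s(z)])$ for some term $s$. We find such a term by searching through the $U$-proofs, and the implication is true by soundness. By recursion on $s$ we compute $k$ such that $|s(z)|\leq\max(2,|z|)^k$ for all $z$.
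\end{proof}

\subsection{Derivability conditions}

For the rest of the paper we fix a theory $T$, whose provability we study, and a sound bounded theory $B\subseteq T$, in which we reason. We allow two cases:
\begin{enumerate}[i)]
\item $B=\Sone$, and $T$ is a sound finitely axiomatized extension of $\Sone$, for example $\Sone$ itself;
\item $B=T=\Stwo$.
\end{enumerate}

Let $\Prf$ be the usual $\Delta^b_1$ proof predicate of $T$. We write $\Box\varphi$ for $\exists p\,\Prf(p,\Gn{\varphi})$ and $\Box_z\varphi$ for $\exists p{\leq}z\,\Prf(p,\Gn{\varphi})$. A sentence of the form $\Box\varphi$ is a \emph{provability statement}, and $\con(T)$ is $\neg\Box\bot$. A dot over a variable indicates that its numeral is substituted. The following facts are known.
\begin{enumerate}[D1.]
\item If $T\vdash\forall\vec x\,\varphi(\vec x)$, then $\Sone\vdash\forall\vec x\ \Box\varphi(\dot{\vec x})$.
\item $\Sone$ proves that the theorems of $T$ are closed under modus ponens.
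\item If $\theta\in\Sigma^b_1$, then $\Sone\vdash\theta(\vec x)\to\Box\theta(\dot{\vec x})$.
\item If $\pi$ is bounded and $\EA\vdash\forall x\,\pi(x)$, then $\Sone\vdash\forall x\ \Box\pi(\dot x)$.
\item For each sentence $\varphi$, $B\vdash\forall z\ \Box(\Box_{\dot z}\varphi\to\varphi)$.
\end{enumerate}

For D1--D3 see \cite{Buss}. We use D1 and D2 without mention. Condition D4 combines two facts on definable cuts (\cite{WP}, \cite[Chapter V]{HP}). First, a $\Pi_1$-theorem of $\EA$ holds, provably in $\Sone$, on a definable cut $J$ closed under $+$ and $\cdot$. Second, $\Sone\vdash\forall x\,\Box J(\dot x)$.

Condition D5 is the \emph{small reflection principle}. In case ii) it is the theorem of Verbrugge and Visser \cite{VV}. In case i) it follows from Pudl\'ak's theorem that a finite extension of $\Sone$ has polynomial size proofs of its own consistency up to length $n$, verifiably in $\Sone$ (\cite{Pud86}, \cite[Theorem 4.8]{Pud20}). One applies this theorem to $T+\neg\varphi$ and uses the deduction theorem.

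\begin{definition}[FGH]
We say that \emph{FGH holds for} a $\Sigma_1$-sentence $\sigma$ if there is a sentence $\varphi$, of any complexity, such that $B\vdash\Box\varphi\leftrightarrow\sigma\vee\Box\bot$.
\end{definition}

\section{The range of the provability predicate}\label{range}

In this section we determine what remains of the FGH theorem in $B$. We use the fixed point from the classical proof. The idea of replacing $\Sigma_1$-completeness by small reflection in such arguments comes from \cite{Sve,Car,VV}.

\subsection{Strongest provability statements}

\begin{definition}
Let $\sigma=\exists x\,\theta(x)$ be a $\Sigma_1$-sentence. We put
\[
\sigma^\sharp\ :=\ \exists z\ \Box\,\sigma[\dot z],
\]
and we choose a sentence $\rho_\sigma$ such that
$\Sone\vdash\rho_\sigma\leftrightarrow\exists x\,(\theta(x)\wedge\neg\Box_x\rho_\sigma)$.
\end{definition}

Thus $\sigma^\sharp$ says that $T$ proves $\sigma$ with an explicit bound on the witness. Clearly $\Sone$ proves $\Box\bot\to\sigma^\sharp$ and $\sigma^\sharp\to\Box\sigma$. If $\sigma$ is an $\ES$-sentence, then $\Sone\vdash\sigma\to\sigma^\sharp$ by D3.

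\begin{lemma}\label{fixed}
For every $\Sigma_1$-sentence $\sigma$ we have $B\vdash\Box\rho_\sigma\leftrightarrow\sigma^\sharp$.
\end{lemma}

\begin{proof}
Write $\rho$ for $\rho_\sigma$. In $\Sone$ we have, for all $z$,
\[
\rho\wedge\Box_z\rho\ \to\ \sigma[z]
\qquad\text{and}\qquad
\sigma[z]\ \to\ \rho\vee\Box_z\rho .
\]
The first implication holds because $\Box_z\rho$ and $\neg\Box_x\rho$ imply $x<z$. For the second, take $x\leq z$ with $\theta(x)$. If $\neg\Box_x\rho$, we get $\rho$, and otherwise we get $\Box_z\rho$.

Now reason in $B$. If $\Box\rho$, pick $z$ with $\Box_z\rho$. By D3 we have $\Box\Box_{\dot z}\rho$, so the first implication yields $\Box\sigma[\dot z]$. Conversely, if $\Box\sigma[\dot z]$, the second implication yields $\Box(\rho\vee\Box_{\dot z}\rho)$, and D5 gives $\Box\rho$.
\end{proof}

\begin{lemma}\label{least}
Let $\sigma$ be a $\Sigma_1$-sentence. If $B\vdash\sigma\to\Box\varphi$, then $B\vdash\sigma^\sharp\to\Box\varphi$.
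\end{lemma}

\begin{proof}
By Parikh's theorem there is a term $s$ such that $B$, and hence $T$, proves $\forall z\,(\sigma[z]\to\Box_{s(z)}\varphi)$. Reason in $B$, assume $\Box\sigma[\dot z]$, and put $u:=s(z)$. By D3 we have $\Box(\dot u=s(\dot z))$. Therefore $\Box\Box_{\dot u}\varphi$, and D5 gives $\Box\varphi$.
\end{proof}

So, for an $\ES$-sentence $\sigma$, the strongest provability statement implied by $\sigma$ is $\sigma^\sharp$, up to equivalence in $B$. For an arbitrary $\Sigma_1$-sentence the two lemmas give slightly less: $\sigma^\sharp$ is equivalent to a provability statement, and it implies every provability statement that $\sigma$ implies. It is only in this weaker sense that we call $\sigma^\sharp$ strongest for general $\sigma$, since $B$ need not prove $\sigma\to\sigma^\sharp$.

\subsection{A criterion for FGH}

We can now show that if any sentence solves the FGH equation, then the classical fixed point does.

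\begin{theorem}\label{criterion}
For a $\Sigma_1$-sentence $\sigma$ the following are equivalent:
\begin{enumerate}
\item FGH holds for $\sigma$;
\item $B\vdash\sigma^\sharp\leftrightarrow\sigma\vee\Box\bot$;
\item $B\vdash\Box\rho_\sigma\leftrightarrow\sigma\vee\Box\bot$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 2 implies Item 3 by Lemma \ref{fixed}, and Item 3 implies Item 1. So assume that $B\vdash\Box\varphi\leftrightarrow\sigma\vee\Box\bot$. Lemma \ref{least} gives $B\vdash\sigma^\sharp\to\Box\varphi$, and it suffices to prove the converse implication.

By Parikh's theorem there is a term $s$ such that $B$, and hence $T$, proves
\[
\forall z\ \big(\,\Box_z\varphi\ \to\ \sigma[s(z)]\vee\Box_{s(z)}\bot\,\big).
\]
Reason in $B$, assume $\Box_z\varphi$, and put $u:=s(z)$. By D3 we have $\Box\Box_{\dot z}\varphi$ and $\Box(\dot u=s(\dot z))$. Hence $\Box(\sigma[\dot u]\vee\Box_{\dot u}\bot)$. Applying D5 to $\bot$ we obtain $\Box\sigma[\dot u]$, and so $\sigma^\sharp$.
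\end{proof}

\begin{cor}
A $\Sigma_1$-sentence $\sigma$ is equivalent in $B$ to a provability statement iff $B\vdash\sigma\leftrightarrow\sigma^\sharp$.
\end{cor}

\begin{proof}
If $\sigma$ is equivalent to a provability statement, it is also equivalent to $\sigma\vee\Box\bot$, and Theorem \ref{criterion} applies. The converse follows from Lemma \ref{fixed}.
\end{proof}

\begin{cor}\label{FGHcompl}
If FGH holds for $\sigma$, then $B\vdash\sigma\to\Box\sigma$.
\end{cor}

\begin{proof}
By Theorem \ref{criterion}, $B\vdash\sigma\to\sigma^\sharp$, and $\sigma^\sharp$ implies $\Box\sigma$.
\end{proof}

\section{Clocks}\label{clocks}

The inequality of Lemma \ref{exponent} is useful only when $\sigma$ is true and $\mu(\sigma)$ is much larger than $k$. But $k$ depends on $\sigma$, and we have no control over this dependence. In this section we get around the difficulty with the recursion theorem. Machines that search for proofs about themselves go back to Kripke \cite{Kri}, and sizes of least witnesses were used to study provability algebras by Shavrukov \cite{Sha}.

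Our deterministic machines write on a separate output tape, at most one symbol per step. We identify a machine with its index $e$.

\begin{definition}[Clocks]
A \emph{clock} is a deterministic machine that halts on every input $1^m$, and whose running time $t(m)$ on this input is strictly increasing in $m$.
\end{definition}

The running time of a clock is time-constructible, and $t(m)\geq m$. Given $1^n$, we can decide in polynomial time whether $n=t(m)$ for some $m$, and find this $m$.

For every machine $e$, whether or not it is a clock, and every $m$, let $\Halt_{e,m}(w)$ be the natural $\Delta^b_1$-formula expressing
\[
\text{``$w=1^n$, and $e$ halts on input $1^m$ after exactly $n$ steps''.}
\]
The theory $\Sone$ proves that at most one $w$ satisfies it. For a bounded formula $\pi(w)$ we define the sentence
\[
\pi_{e,m}\ :=\ \exists w\ \big(\Halt_{e,m}(w)\wedge\pi(w)\big).
\]
By uniqueness,
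\begin{equation}\label{unique}
\Sone\vdash\Halt_{e,m}(w)\to\big(\pi_{e,m}\leftrightarrow\pi(w)\big).
\end{equation}

\begin{lemma}[Clock lemma]\label{clock}
Let $D(e,m)$ be a total computable function, given by a fixed algorithm. There is a clock $e$, with running time $t$, such that for every $m$ both the value $D(e,m)$ and the number of steps needed to compute it are less than $|t(m)|$.
\end{lemma}

\begin{proof}
We define a partial computable function $F(e,m)$. First compute $D(e,m)$, and let $a$ be the maximum of the result and the number of steps taken. If $m=0$, put $b:=0$. Otherwise run $e$ on $1^{m-1}$, and let $b$ be the number of steps of this run if it halts. Output a string of $2^a+b$ ones.

By the recursion theorem there is a machine $e$ that on input $1^m$ computes $F(e,m)$. By induction on $m$ it halts on every $1^m$. Since it has to write its output, $t(m)\geq 2^a+b$. Hence $t$ is strictly increasing and $|t(m)|>a$.
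\end{proof}

In our applications $D(e,m)$ codes a finite list of formulas, algorithms and numbers. We use a coding in which the code of a list is at least as large as each entry.

\section{Failure for $\Sigma_1$-sentences}\label{sigma}

For a function $t$ with $t(m)\geq m$ we put
\[
\NQ(t)\ :=\ \bigcup_{j\geq1}\mathrm{NTIME}\big(2^{|t(m)|^j}\big),
\]
where $m$ is the length of the input. Our main assumption is the following.
\begin{quote}
(H)\quad For no time-constructible $t$ is $\NQ(t)$ closed under complement.
\end{quote}
The instances $t(m)=2^m$ and $t(m)=2^{2^m}$ are $\mathrm{NEXP}\neq\mathrm{coNEXP}$ and $\mathrm{NEE}\neq\mathrm{coNEE}$. Thus (H) says that the expected separation of $\mathrm{NP}$ from $\mathrm{coNP}$ persists at all constructible time bounds.

\subsection{The reduction property}

\begin{definition}[Reduction]
Let $\sigma,\tau$ be $\ES$-sentences. A \emph{reduction} of $(\sigma,\tau)$ in a theory $U$ is a pair of $\ES$-sentences $(\sigma',\tau')$ such that $U$ proves
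\[
\sigma'\to\sigma,\qquad \tau'\to\tau,\qquad \sigma\vee\tau\to\sigma'\vee\tau',\qquad\neg(\sigma'\wedge\tau').
\]
\end{definition}

In $\EA$ every pair has a reduction, obtained by comparing witnesses. In a bounded theory, a reduction has to prefer $\sigma$ whenever $\sigma$ has a much shorter witness than $\tau$. A witness of $\tau'$ then certifies that $\sigma$ has no short witness. The next proof turns this into an algorithm.

\begin{theorem}\label{reduction}
Let $U$ be a sound bounded theory in which every pair of $\ES$-sentences has a reduction. Then $\NQ(t)$ is closed under complement for some time-constructible $t$.
\end{theorem}

\begin{proof}
Let $M_0,M_1,\ldots$ be an effective list of the nondeterministic machines. Consider a machine $e$, a number $m$, and a triple $u=(i,j,x)$ with $i\leq m$, $1\leq j\leq m$ and $x\in\{0,1\}^m$. Writing $\ell(w)$ for the binary length of $|w|$, we define the $\ES$-sentences
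\begin{align*}
\sigma_u\ &:=\ \exists v\,\exists w{\leq}v\ \big(\Halt_{e,m}(w)\wedge|v|=2^{\ell(w)^j}\wedge M_i\text{ accepts $x$ within $|v|$ steps}\big),\\
\tau_u\ &:=\ \exists v\,\exists w{\leq}v\ \big(\Halt_{e,m}(w)\wedge|v|=2^{\ell(w)^{j+1}}\big).
\end{align*}

For given $e$ and $m$ there are finitely many triples $u$. Searching through the $U$-proofs, we find for each of them a reduction $(\sigma'_u,\tau'_u)$ of $(\sigma_u,\tau_u)$. By Lemma \ref{exponent} we then compute a single $k\geq1$ such that, for all these $u$,
\begin{equation}\label{bounds}
\mu(\tau_u)\leq\mu(\tau'_u)^k
\qquad\text{and}\qquad
\mu(\sigma'_u\vee\tau'_u)\leq\mu(\sigma_u\vee\tau_u)^k .
\end{equation}
We take $k$ large enough to bound also the evaluation exponents of the matrices of the $\tau'_u$. Let $D(e,m)$ code the number $k^2$ and the list of all pairs $(u,\tau'_u)$. The searches succeed whether or not $e$ halts, so $D$ is total and computable.

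Let $e$ and $t$ be given by Lemma \ref{clock}, and let $L\in\NQ(t)$. There are $i$ and $j$ such that, for all sufficiently large $m$ and all $x$ of length $m$,
\[
x\in L\iff M_i\text{ accepts $x$ within $N$ steps},
\qquad\text{where }\ell:=|t(m)|,\quad N:=2^{\ell^j}.
\]
Fix such an $x$, with $m\geq i,j$. Put $u:=(i,j,x)$ and drop the subscript $u$. We have $k^2<\ell$ and $\mu(\tau)=N^\ell$. Moreover, $\mu(\sigma)=N$ if $x\in L$, and $\sigma$ is false otherwise. By soundness, the four conditions in the definition of a reduction are true.

\smallskip
\textbf{If $x\in L$}, then $\mu(\sigma'\vee\tau')\leq N^k$ by \eqref{bounds}. We cannot have $\mu(\tau')\leq N^k$, since this would give
\[
N^\ell=\mu(\tau)\leq N^{k^2}<N^\ell .
\]
Hence $\sigma'$ is true, and therefore $\tau'$ is false.

\smallskip
\textbf{If $x\notin L$}, then $\sigma$ is false, and so is $\sigma'$. By \eqref{bounds},
\[
\mu(\tau')=\mu(\sigma'\vee\tau')\leq\mu(\tau)^k\leq N^{\ell^2}.
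\]

Thus $x\notin L$ iff $\tau'$ has a witness of length at most $N^{\ell^2}$. This gives a nondeterministic algorithm for the complement of $L$. On input $x$ of length $m$, run $e$ on $1^m$ to obtain $\ell$. Compute $D(e,m)$, which takes fewer than $\ell$ steps, and read off $\tau'$. Guess $v$ with $|v|\leq N^{\ell^2}$, and evaluate the matrix of $\tau'$ at $v$. The evaluation takes at most
\[
N^{\ell^2k}\ \leq\ N^{\ell^3}\ =\ 2^{\ell^{j+3}}
\]
steps, so the total time is $2^{O(\ell^{j+3})}$. The finitely many short inputs are handled by a table. Hence the complement of $L$ is in $\NQ(t)$.
\end{proof}

\subsection{Witness comparisons}

To apply Theorem \ref{reduction} to provability statements, we pass to a bounded theory in which every $\ES$-sentence is equivalent to one. For a sound bounded theory $U$, let $U^*$ be $U+\Stwo$ together with the axioms
\[
\forall z\,\forall p\ \big(\Prf(p,\Gn{\sigma[\dot z]})\to\sigma[z]\big)
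\]
for all $\Sigma_1$-sentences $\sigma$. These axioms are $\Pi_1$, and they are true because $T$ is sound. So $U^*$ is a sound bounded theory containing $B$. It proves $\sigma^\sharp\to\sigma$ for every $\Sigma_1$-sentence $\sigma$. Taking $\sigma:=\exists x\,(x\neq x)$, we see that it proves $\con(T)$.

\begin{lemma}\label{boxes}
Assume {\rm(H)} and let $U$ be a sound bounded theory. There are sentences $\varphi,\psi$ such that $(\Box\varphi,\Box\psi)$ has no reduction in $U^*$.
\end{lemma}

\begin{proof}
By Theorem \ref{reduction}, some pair $(\sigma,\tau)$ of $\ES$-sentences has no reduction in $U^*$. The theory $U^*$ proves $\sigma\leftrightarrow\sigma^\sharp$, and hence $\sigma\leftrightarrow\Box\rho_\sigma$ by Lemma \ref{fixed}. The same holds for $\tau$. Take $\varphi:=\rho_\sigma$ and $\psi:=\rho_\tau$.
\end{proof}

By a \emph{witness comparison} we mean a $\Sigma_1$-sentence of one of the forms
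\begin{align*}
\Box\varphi\preceq\Box\psi\ &:=\ \exists p\,\big(\Prf(p,\Gn\varphi)\wedge\forall q{<}p\ \neg\Prf(q,\Gn\psi)\big),\\
\Box\psi\prec\Box\varphi\ &:=\ \exists p\,\big(\Prf(p,\Gn\psi)\wedge\forall q{\leq}p\ \neg\Prf(q,\Gn\varphi)\big).
\end{align*}
We are ready for our first main result.

\begin{theorem}\label{main}
Assume {\rm(H)} and let $U$ be any sound bounded theory, for example $\Sone$ or $\IDO$. There is a witness comparison $\kappa$ such that:
\begin{enumerate}
\item $\kappa$ is not equivalent in $U+\con(T)$ to any $\ES$-sentence;
\item there is no sentence $\chi$ such that $U\vdash\Box\chi\leftrightarrow\kappa\vee\Box\bot$;
\item $U\nvdash\kappa\to\Box\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\varphi,\psi$ as in Lemma \ref{boxes}. In $\Stwo$, the comparisons $\Box\varphi\preceq\Box\psi$ and $\Box\psi\prec\Box\varphi$ exclude each other and imply $\Box\varphi$ and $\Box\psi$ respectively. By the least number principle, $\Box\varphi\vee\Box\psi$ implies their disjunction. If both were equivalent in $U^*$ to $\ES$-sentences, we would have a reduction. So one of them, which we call $\kappa$, is not equivalent in $U^*$ to any $\ES$-sentence.

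Item 1 follows because $U^*$ contains $U+\con(T)$. Item 2 follows from Item 1, since $\Box\chi$ is an $\ES$-sentence.

For Item 3, observe that $\kappa$ has the form $\exists p\,(\Prf(p,\Gn\xi)\wedge\delta(p))$, where $\xi$ is $\varphi$ or $\psi$ and $\delta$ is provably closed downwards. Hence
\[
\Sone\vdash\forall p\ \big(\kappa\wedge\Prf(p,\Gn\xi)\to\kappa[p]\big).
\]
Together with D3 this gives $\Sone\vdash\Box\xi\wedge\Box\kappa\to\kappa^\sharp$, and so $U^*\vdash\Box\xi\wedge\Box\kappa\to\kappa$. If $U$ proved $\kappa\to\Box\kappa$, then $\kappa$ would be equivalent in $U^*$ to the $\ES$-sentence $\Box\xi\wedge\Box\kappa$. This contradicts the choice of $\kappa$.
\end{proof}

The implications in Item 3 are instances of an axiom of the witness comparison logic of Guaspari and Solovay \cite{GS}. Under (H), that logic is therefore unsound for $\IDO$.

Recall that the \emph{provability algebra} of a theory is its Lindenbaum algebra, equipped with the operator induced by its provability predicate.

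\begin{cor}
Assume {\rm(H)}. There is a $\forall\exists$-sentence that holds in the provability algebra of every elementarily axiomatized extension of $\EA$, and fails in the provability algebras of $\Sone$ and of $\IDO$.
\end{cor}

\begin{proof}
Consider the sentence
\[
\forall a,b\ \exists c,d\ \big(\Box c\leq\Box a,\ \ \Box d\leq\Box b,\ \ \Box c\vee\Box d=\Box a\vee\Box b,\ \ \Box c\wedge\Box d=\Box\bot\big).
\]
Over $\EA$ we obtain $c$ and $d$ by applying the FGH theorem to $\Box a\preceq\Box b$ and $\Box b\prec\Box a$. Now let $T$ be $\Sone$ or $\Stwo$. Since $T^*$ proves $\con(T)$, such $c$ and $d$ give a reduction of $(\Box a,\Box b)$ in $T^*$. By Lemma \ref{boxes}, they do not always exist.
\end{proof}

\subsection{Other assumptions}

The results of this subsection do not use (H) and are not needed later. They give two further unlikely consequences of FGH. Suppose that FGH holds for all $\Sigma_1$-sentences. Then the hypothesis of the first proposition holds with $U=B$, by Corollary \ref{FGHcompl}, and that of the second holds with $U=B+\con(T)$.

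\begin{proposition}
Suppose that a sound bounded theory $U$ proves $\sigma\to\Box\sigma$ for every $\Sigma_1$-sentence $\sigma$. Let $\forall w\,\pi(w)$ be true, with $\pi$ bounded. Then for infinitely many $n$ the sentence $\pi(1^n)$ has a $T$-proof of length at most $n^{|n|}$.
\end{proposition}

\begin{proof}
Fix $e,m$ and reason in $U$. If $\Halt_{e,m}(w)$ and $\pi(w)$, then $\pi_{e,m}$, and so $\Box\pi_{e,m}$. By D3 we also have $\Box\Halt_{e,m}(\dot w)$, and \eqref{unique} yields $\Box\pi(\dot w)$.

By Parikh's theorem, $U$ proves that the proof of $\pi(\dot w)$ obtained in this way can be bounded by a term $s(w)$. Search for such a term, and compute $D(e,m)$ such that $|s(w)|\leq\max(2,|w|)^{D(e,m)}$ for all $w$. With the clock of Lemma \ref{clock}, every $n=t(m)\geq2$ is as required.
\end{proof}

For example, if $\mathrm{ZFC}$ is consistent, $T$ would prove infinitely often, in length $n^{O(\log n)}$, that $\mathrm{ZFC}$ has no contradiction of length at most $n$. For $T=\Sone$ or $T=\Stwo$, only exponential upper bounds are known. See \cite{Pud86,Pud17} for the conjectured lower bounds.

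The second consequence concerns the fixed class $\mathrm{NEEE}=\mathrm{NTIME}\big(2^{2^{2^{O(n)}}}\big)$. We combine a clock with the census method (see \cite{Mah}), encoding the census in the length of a witness.

\begin{proposition}
Suppose that in a sound bounded theory $U$ every $\Sigma_1$-sentence is equivalent to an $\ES$-sentence. Then every set in $\mathrm{NEEE}$ agrees with a set in $\mathrm{coNEEE}$ on all strings of infinitely many lengths.
\end{proposition}

\begin{proof}
Let $L$ be accepted nondeterministically in time $N_0:=2^{2^{2^{dn}}}$ on inputs of length $n$, where $d\geq1$. Put $N_c:=N_0^{\,n^c}$. For given $e,m$, let $\sigma$ be the $\Sigma_1$-sentence
\begin{align*}
\exists v\,\exists w,c{\leq}v\ \big(&\Halt_{e,m}(w)\ \wedge\ c\leq2^n\ \wedge\ |v|=N_c\\
&\wedge\ L\text{ has at most $c$ members of length }n\big),
\end{align*}
where $n$ stands for $|w|$. The last conjunct is bounded: it denies the existence of accepting computations on $c+1$ distinct inputs, and their total size is polynomial in $|v|$.

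Search for an $\ES$-sentence $\tau$ equivalent to $\sigma$ in $U$. Compute $k\geq1$ that bounds the evaluation exponent of its matrix and satisfies $\mu(\tau)\leq\mu(\sigma)^k$ and $\mu(\sigma)\leq\mu(\tau)^k$. Let $D(e,m)$ code $\tau$, $k$ and $k^2$, and apply Lemma \ref{clock}.

Let $n=t(m)$, and let $c^*$ be the number of members of $L$ of length $n$. Then $\mu(\sigma)=N_{c^*}$ and $k^2<n$. We have $\mu(\tau)\leq N_{c^*}^k$. Conversely, $\mu(\tau)\leq N_c^k$ implies $N_{c^*}\leq N_c^{k^2}<N_{c+1}$, and so $c^*\leq c$.

Therefore a string $x$ of length $n$ lies outside $L$ iff, for some $c\leq2^n$, there are $c$ distinct members of $L$ of length $n$ other than $x$, and $\tau$ has a witness of length at most $N_c^k$. This can be checked nondeterministically in time polynomial in $N_{2^n+1}$, which is $2^{2^{2^{O(n)}}}$. On lengths outside the range of $t$ we reject.
\end{proof}

\section{Failure for $\ES$-sentences}\label{search}

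The counterexample in Theorem \ref{main} is not an $\ES$-sentence. For $\ES$-sentences there is a different obstacle. By D4, the theory $T$ can have short proofs that a witness exists below a given bound. By Theorem \ref{criterion}, FGH turns such proofs into witnesses.

\subsection{Search problems}

\begin{lemma}\label{total}
If $\pi$ is bounded and $\EA\vdash\forall w\,\pi(w)$, then for all $e,m$ we have
\[
\Sone\vdash\Halt_{e,m}(w)\to(\pi_{e,m})^\sharp .
\]
\end{lemma}

\begin{proof}
Reason in $\Sone$ and assume $\Halt_{e,m}(w)$. By D3 we have $\Box\Halt_{e,m}(\dot w)$, and by D4 we have $\Box\pi(\dot w)$. Together these give $\Box\,\pi_{e,m}[\dot w]$.
\end{proof}

\begin{definition}[$\EA$-total search problems]
An \emph{$\EA$-total search problem} is a polynomial time predicate $Q(w,y)$ such that $\EA\vdash\forall w\,\exists y{\leq}s(w)\,Q(w,y)$ for some term $s$. A \emph{solution at $w$} is a $y$ such that $Q(w,y)$.
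\end{definition}

The usual complete problems for $\mathrm{PLS}$, $\mathrm{PPA}$ and $\mathrm{PPP}$ are of this kind.

\begin{lemma}\label{solves}
Suppose that FGH holds for all $\ES$-sentences, and let $Q$ be an $\EA$-total search problem. Then for all $e,m$,
\begin{equation}\label{problem}
B\vdash\forall w\,\exists y\ \big(\Halt_{e,m}(w)\ \to\ Q(w,y)\vee\Prf(y,\Gn\bot)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi(w):=\exists y{\leq}s(w)\,Q(w,y)$, so that $\pi_{e,m}$ is an $\ES$-sentence. Reason in $B$ and assume $\Halt_{e,m}(w)$. Lemma \ref{total} gives $(\pi_{e,m})^\sharp$, and Theorem \ref{criterion} gives $\pi_{e,m}\vee\Box\bot$. By \eqref{unique} we obtain $\pi(w)\vee\Box\bot$.
\end{proof}

This leads to our second main result.

\begin{theorem}\label{mainsearch}
Let $B=\Sone$ and suppose that FGH holds for all $\ES$-sentences. For every $\EA$-total search problem there is a deterministic algorithm that runs in time $n^{O(\log n)}$ on input $1^n$ and finds a solution at $1^n$ for infinitely many $n$.
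\end{theorem}

\begin{proof}
Given $e,m$, search for a proof as in \eqref{problem}. By Buss's theorem, compute from it an algorithm $f$ that finds $y$ from $w$, and a number $k$ such that $f$ runs in time $\max(2,|w|)^k$. Let $D(e,m)$ code $f$ and $k$. By Lemma \ref{solves}, $D$ is total. Let $e$ and $t$ be given by Lemma \ref{clock}.

On input $1^n$, check whether $n=t(m)$ for some $m$, and stop if not. Otherwise compute $D(e,m)$ and simulate $f$ on $1^n$. Both $k$ and the index of $f$ are less than $|n|$, so the total time is $n^{O(\log n)}$.

If $n=t(m)$, then $\Halt_{e,m}(1^n)$ is true. As $T$ is consistent, the output is not a proof of $\bot$. Hence it is a solution at $1^n$.
\end{proof}

\begin{definition}[Keyless collision resistance]
Let $h$ be a polynomial time function that maps $\{0,1\}^{n+1}$ into $\{0,1\}^n$ for each $n$. We call $h$ a \emph{keyless collision resistant hash function} if no deterministic algorithm with running time $n^{O(\log n)}$ finds, for infinitely many inputs $1^n$, two distinct strings of length $n+1$ with the same image.
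\end{definition}

Assumptions of this kind, against stronger uniform adversaries, are used in cryptography (see \cite{BP}).

\begin{cor}\label{hash}
If a keyless collision resistant hash function exists, then there is an $\ES$-sentence $\sigma$ such that $\Sone\nvdash\Box\varphi\leftrightarrow\sigma\vee\Box\bot$ for every sentence $\varphi$. Here $\Box$ is provability in $\Sone$, or in any given sound finitely axiomatized extension of it.
\end{cor}

\begin{proof}
Let the algorithm for $h$ end by truncating or padding its output to the right length. Then $\EA$ proves, by the pigeonhole principle, that there is a collision of length $|w|+1$ for every $w$. Apply Theorem \ref{mainsearch} to this search problem.
\end{proof}

\subsection{Disjunctions of provability statements}

Over $\EA$, a special case of the FGH theorem says that $\Box\varphi\vee\Box\psi$ is always equivalent to a provability statement. Dually, consistency statements are closed under conjunction. In $\Sone$ even this special case has a computational consequence, for sets in $\mathrm{NP}\cap\mathrm{coNP}$.

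\begin{theorem}
Let $B=\Sone$, and suppose that for all sentences $\varphi,\psi$ there is $\chi$ with $\Sone\vdash\Box\chi\leftrightarrow\Box\varphi\vee\Box\psi$. Let $\alpha(w)$ and $\beta(w)$ be $\Sigma^b_1$-formulas that define disjoint sets, with $\EA\vdash\forall w\,(\alpha(w)\vee\beta(w))$. Then there is an infinite polynomial time set of inputs $1^n$ on which $\alpha$ can be decided in deterministic time $n^{O(\log n)}$.
\end{theorem}

\begin{proof}
Fix $e,m$, and put $\sigma_0:=\alpha_{e,m}$, $\sigma_1:=\beta_{e,m}$ and $\sigma:=(\alpha\vee\beta)_{e,m}$. By Lemma \ref{fixed} and the hypothesis, there is $\chi$ such that
\[
\Sone\vdash\Box\chi\leftrightarrow\sigma_0^\sharp\vee\sigma_1^\sharp .
\]
In $\Sone$, the sentence $\sigma$ implies $\sigma_0\vee\sigma_1$, and each $\sigma_i$ implies $\sigma_i^\sharp$. So $\sigma$ implies $\Box\chi$. By Lemma \ref{least}, $\Sone\vdash\sigma^\sharp\to\Box\chi$. With Lemma \ref{total} we conclude that
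\[
\Sone\vdash\Halt_{e,m}(w)\to\sigma_0^\sharp\vee\sigma_1^\sharp .
\]

Search for a proof of this formula and apply Buss's theorem. We obtain a polynomial time algorithm that, given $w$ with $\Halt_{e,m}(w)$, outputs $i\in\{0,1\}$, a number $z$, and a $T$-proof of $\sigma_i[z]$. As $T$ is sound, $\sigma_i$ is true. By \eqref{unique} and disjointness, $i=0$ iff $\alpha(w)$.

Let $D(e,m)$ code this algorithm and its exponent, and apply Lemma \ref{clock}. As in the proof of Theorem \ref{mainsearch}, we decide $\alpha$ in time $n^{O(\log n)}$ on all inputs $1^n$ with $n$ in the range of $t$.
\end{proof}

\section{Miscellanea}\label{misc}

We close with two remarks on the scope of our results.

\subsection{The need for assumptions}

Say that $B$ \emph{proves} $\mathrm{NP}=\mathrm{coNP}$ if every $\Pi^b_1$-formula is equivalent in $B$ to a $\Sigma^b_1$-formula.

\begin{proposition}
If $B$ proves $\mathrm{NP}=\mathrm{coNP}$, then for every $\Sigma_1$-sentence $\sigma$, FGH holds for $\sigma$ and $B\vdash\sigma\to\Box\sigma$.
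\end{proposition}

\begin{proof}
By induction on formulas, every bounded formula $\pi$ is equivalent in $B$, and so in $T$, to a $\Sigma^b_1$-formula. Hence $B\vdash\pi(z)\to\Box\pi(\dot z)$ by D3. Taking $\pi(z):=\sigma[z]$ we get $B\vdash\sigma\to\sigma^\sharp$. Taking $\pi(z):=\neg\sigma[z]$ we get $B\vdash\sigma^\sharp\wedge\neg\sigma\to\Box\bot$. Now apply Theorem \ref{criterion} and Corollary \ref{FGHcompl}.
\end{proof}

An unconditional version of Theorem \ref{main} or of Corollary \ref{hash} would thus show that $\Sone$ does not prove $\mathrm{NP}=\mathrm{coNP}$.

\subsection{$\ES$-sentences in $\IDO$}

Theorem \ref{main} covers $\IDO$, but Theorem \ref{mainsearch} does not, because Buss's theorem is specific to $\Sone$. For the restricted principle in $\IDO$ we obtain a weaker conclusion.

Skelley and Thapen \cite{ST} define search problems $\mathrm{GI}_k$, the game induction principles. They show that each $\mathrm{NP}$ search problem provably total in the fragment $\mathrm{T}^k_2$ of $\Stwo$ has a polynomial time many-one reduction to $\mathrm{GI}_k$, verifiably in Cook's theory $\mathrm{PV}$.

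\begin{proposition}
Let $B=T=\Stwo$, suppose that FGH holds for all $\ES$-sentences, and let $Q$ be an $\EA$-total search problem. There are algorithms $f,g$ with running time $n^{O(\log n)}$ such that, for infinitely many $n$, $f(1^n)$ is an instance of $\mathrm{GI}_k$ for some $k\leq\log^*n$, and $g(1^n,\cdot)$ maps each solution of this instance to a solution of $Q$ at $1^n$.
\end{proposition}

\begin{proof}
By Lemma \ref{solves} and Parikh's theorem, for all $e,m$ the formula in \eqref{problem} defines an $\mathrm{NP}$ search problem that is provably total in some $\mathrm{T}^k_2$. Search for $k$, a reduction of this problem to $\mathrm{GI}_k$, and a $\mathrm{PV}$-proof of its correctness. Let $D(e,m)$ code $k$, the reduction, an exponent bounding the running times of its two maps in terms of $|w|$, and a tower of $k$ twos. Apply Lemma \ref{clock}. For $n=t(m)$ the tower is less than $n$, so $k\leq\log^*n$. We finish as in the proof of Theorem \ref{mainsearch}.
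\end{proof}

We know of no such reduction when $Q$ is the complete problem for $\mathrm{PPP}$. We leave open whether (H) alone refutes FGH for $\ES$-sentences in $\IDO$.

\begin{thebibliography}{99}

\bibitem{AKP} Z. Adamowicz, L. A. Ko{\l}odziejczyk and J. Paris. Truth definitions without exponentiation and the $\Sigma_1$ collection scheme. \emph{J. Symbolic Logic} 77:649--655, 2012.

\bibitem{AKZ} Z. Adamowicz, L. A. Ko{\l}odziejczyk and P. Zbierski. An application of a reflection principle. \emph{Fund. Math.} 180:139--159, 2003.

\bibitem{BP} B. Barak and R. Pass. On the possibility of one-message weak zero-knowledge. In \emph{Theory of Cryptography}, LNCS 2951, pages 121--132. Springer, 2004.

\bibitem{BV} L. D. Beklemishev and A. Visser. Problems in the logic of provability. In \emph{Mathematical Problems from Applied Logic I}, pages 77--136. Springer, 2006.

\bibitem{BeV} A. Berarducci and R. Verbrugge. On the provability logic of bounded arithmetic. \emph{Ann. Pure Appl. Logic} 61:75--93, 1993.

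\bibitem{Buss} S. R. Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem{Car} A. Carbone. Provable fixed points in $\IDO$. \emph{Notre Dame J. Formal Logic} 32:562--572, 1991.

\bibitem{GS} D. Guaspari and R. M. Solovay. Rosser sentences. \emph{Ann. Math. Logic} 16:81--99, 1979.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{Joo} J. J. Joosten. Turing jumps through provability. arXiv:1501.05327, 2015.

\bibitem{Kri} S. A. Kripke. ``Flexible'' predicates of formal number theory. \emph{Proc. Amer. Math. Soc.} 13:647--650, 1962.

\bibitem{Kur} T. Kurahashi. Some observations on the FGH theorem. \emph{Studia Logica} 111:749--778, 2023.

\bibitem{Mah} S. R. Mahaney. Sparse complete sets for NP: solution of a conjecture of Berman and Hartmanis. \emph{J. Comput. System Sci.} 25:130--143, 1982.

\bibitem{Par} R. Parikh. Existence and feasibility in arithmetic. \emph{J. Symbolic Logic} 36:494--508, 1971.

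\bibitem{Pud86} P. Pudl\'ak. On the length of proofs of finitistic consistency statements in first order theories. In \emph{Logic Colloquium '84}, pages 165--196. North-Holland, 1986.

\bibitem{Pud17} P. Pudl\'ak. Incompleteness in the finite domain. \emph{Bull. Symbolic Logic} 23:405--441, 2017.

\bibitem{Pud20} P. Pudl\'ak. Reflection principles, propositional proof systems, and theories. arXiv:2007.14835, 2020.

\bibitem{Sha} V. Yu. Shavrukov. A note on the diagonalizable algebras of PA and ZF. \emph{Ann. Pure Appl. Logic} 61:161--173, 1993.

\bibitem{ST} A. Skelley and N. Thapen. The provably total search problems of bounded arithmetic. \emph{Proc. London Math. Soc.} 103:106--138, 2011.

\bibitem{Sol76} R. M. Solovay. Provability interpretations of modal logic. \emph{Israel J. Math.} 25:287--304, 1976.

\bibitem{Sol07} R. M. Solovay. Sigma-1 completeness. Reply to R. Heck, FOM mailing list, 4 August 2007. \url{https://cs.nyu.edu/pipermail/fom/2007-August/011793.html}.

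\bibitem{Sve} V. \v{S}vejdar. Modal analysis of generalized Rosser sentences. \emph{J. Symbolic Logic} 48:986--999, 1983.

\bibitem{VV} R. Verbrugge and A. Visser. A small reflection principle for bounded arithmetic. \emph{J. Symbolic Logic} 59:785--812, 1994.

\bibitem{Vis} A. Visser. Faith \& falsity. \emph{Ann. Pure Appl. Logic} 131:103--131, 2005.

\bibitem{WP} A. J. Wilkie and J. B. Paris. On the scheme of induction for bounded arithmetic formulas. \emph{Ann. Pure Appl. Logic} 35:261--302, 1987.

\end{thebibliography}

\end{document}
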